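\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\trid}{\triangleright}
\newcommand{\li}{\ell^\infty}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The bounded cohomology of a rack]{The second bounded cohomology group
of a rack and the triviality problem}
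\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the second bounded cohomology group of every rack and every
quandle, together with its seminorm. We also determine which racks have
trivial bounded cohomology in all degrees, among those whose inner group is
amenable or has finite diameter. Applications include a mapping theorem and a
genus bound for the fundamental cocycle of a knot quandle.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}

Racks and quandles axiomatize conjugation in a group. Every knot has a
quandle~\cite{Jo}, and cocycles of quandles give invariants of knots and
knotted surfaces~\cite{CJKLS}. Over the real numbers a finite rack has no
interesting cocycles. Indeed, Etingof and Gra\~na~\cite{EG} proved that in this
case $H^n(X,\R)$ is the space of functions on $\pi_0(X)^n$, where $\pi_0(X)$
is the set of orbits of the inner group $\Inn(X)$.

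For infinite racks, K\k{e}dra~\cite{Ke} introduced a metric on each orbit and
the bounded cohomology $H^\bullet_b(X)$. He showed that unbounded orbits are
detected by the kernel of $H^2_b(X)\to H^2(X,\R)$. He also showed that the
formula of Etingof and Gra\~na holds in bounded cohomology if $\Inn(X)$ is both
amenable and of finite diameter. Since then, the second bounded cohomology
group has been proved infinite-dimensional for several families: free racks
and free products by Aoki~\cite{Ao}, most link quandles by Saraf and
Singh~\cite{SS}, and Dehn quandles of surfaces by Kapari, Saraf and
Singh~\cite{KSS}. The last paper also shows that abelian extensions of quandles
induce injections in bounded cohomology.

\subsection{}

These results leave two problems open. The first is to compute $H^2_b(X)$. The
second is to decide for which racks the formula of Etingof and Gra\~na holds.
To be precise, we say that $X$ has \emph{trivial bounded cohomology} if the
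pull-back
\begin{equation}\label{eq:trivial}
 \li(\pi_0(X)^n)\longrightarrow H^n_b(X)
\end{equation}
is bijective for every $n\ge0$. We solve the first problem for all racks. We
solve the second under either one of K\k{e}dra's two hypotheses.

\subsection{}

Let $G_X$ be the enveloping group of $X$, and let $|g|$ be the word length of
$g\in G_X$ with respect to $X\cup X^{-1}$. For $x,y$ in the same orbit put
$d(x,y)=\min\{|g|:gx=y\}$. We write $\diam X$ for the supremum of all these
numbers.

Fix a set $O\subseteq X$ of orbit representatives, and let $G_o\le G_X$ be the
stabilizer of $o\in O$. Let $\Lambda(X)$ be the space of families
$\chi=(\chi_o)_{o\in O}$ of homomorphisms $\chi_o\colon G_o\to\R$ such that
\[
 |\chi_o(h)|\le c\,|h|\qquad\text{for all }o\in O,\ h\in G_o,
\]
for some $c\ge0$. The least such $c$ is denoted by $\|\chi\|$. Let $\Lip(X)$ be
the space of functions $u\colon X\to\R$ for which $u(y)-u(x\trid y)$ is bounded
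on $X\times X$. Let $L(X)$ be its quotient by the subspace spanned by the
bounded functions and the functions that are constant on orbits.

\begin{thm}\label{thm:two}
For every rack $X$ there is an exact sequence
\begin{equation}\label{eq:two}
 0\longrightarrow L(X)\longrightarrow H^2_b(X)\longrightarrow\Lambda(X)
 \longrightarrow0,
\end{equation}
and the following hold:
\begin{enumerate}
 \item The seminorm of a class equals the norm of its image in $\Lambda(X)$.
 \item $L(X)$ is the kernel of $H^2_b(X)\to H^2(X,\R)$.
 \item If $\diam X<\infty$, then $L(X)=0$. Otherwise
 $\dim L(X)\ge2^{\aleph_0}$.
\end{enumerate}
If $X$ is a quandle, the same holds for its bounded quandle cohomology, with
$\Lambda(X)$ replaced by $\Lambda_Q(X)=\{\chi:\chi_o(o)=0\text{ for all }o\}$.
\end{thm}

The proof gives a formula for a cocycle of least norm with prescribed image in
$\Lambda(X)$, see Proposition~\ref{pro:extension}.

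\begin{cor}\label{cor:unbounded}
Let $X$ be a quandle with $\diam X=\infty$. For every $n\ge2$, the classes of
seminorm zero in $H^n_b(X)$ form a space of dimension at least $2^{\aleph_0}$.
\end{cor}

\subsection{}

We turn to the second problem. In the amenable case the answer depends only on
the metric of $X$, and the diameter of the group plays no role.

\begin{thm}\label{thm:amenable}
Let $X$ be a rack such that $\Inn(X)$ is amenable. Then $X$ has trivial bounded
cohomology if and only if $\diam X<\infty$.
\end{thm}

Without amenability there is a further obstruction. Put $G=\Inn(X)$ and
consider the Banach $G$-module
\[
 E_X=\li(X)/\li(\pi_0(X)).
\]
If $X$ is indecomposable and $H\le G$ is the stabilizer of a point, then
$H^{n-1}_b(G,E_X)$ is the relative bounded cohomology group of the pair
$(G,H)$ in degree $n$. We denote it by $H^n_b(G;H)$, see \eqref{eq:pair}.

\begin{thm}\label{thm:bounded}
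Let $X$ be a rack such that $G=\Inn(X)$ has finite diameter.
\begin{enumerate}
 \item $X$ has trivial bounded cohomology if and only if
 $H^\bullet_b(G,E_X)=0$. If $X$ is indecomposable, this happens if and only if
 the restriction $H^n_b(G,\R)\to H^n_b(H,\R)$ is bijective for all $n$.
 \item Let $X$ be an indecomposable quandle and $n\ge2$. If $H^i_b(G;H)=0$ for
 $2\le i<n$, then $H^i_b(X)\simeq\R$ for $0\le i<n$ and
 \[
  H^n_b(X)\simeq\R\oplus H^n_b(G;H).
 \]
\end{enumerate}
\end{thm}

We shall see that amenability cannot be dropped from K\k{e}dra's theorem, and
that it is not necessary for the conclusion either.

One case of the second problem remains. For every rack, the conditions
$\diam X<\infty$ and $H^\bullet_b(G,E_X)=0$ are necessary for triviality, by
Lemma~\ref{lem:necessary} and Remark~\ref{rem:necessary}. We do not decide
whether they suffice when $G$ is non-amenable and has infinite diameter.

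\subsection{}

Section~\ref{sec:prelim} fixes notation and recalls the facts on racks and
bounded cohomology that we need. The three theorems are proved in
Sections~\ref{sec:two}, \ref{sec:amenable} and~\ref{sec:bounded}.
Section~\ref{sec:applications} treats (a) quotients by amenable normal
subgroups, (b) affine quandles, (c) some conjugacy classes, and (d) knot
quandles.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Groups are discrete and Banach spaces are real. A \emph{Banach $G$-module} is
a Banach space with an isometric right action of $G$. Morphisms and
differentials are bounded linear maps. If $S$ is a left $G$-set, then $\li(S)$
is a Banach $G$-module via $(u\cdot g)(z)=u(gz)$. We write $\li(T,E)$ for the
space of bounded maps from a set $T$ to $E$.

\begin{lem}\label{lem:exact}
Let $C$ be a complex of Banach spaces and $T$ a set. If $H^n(C)=0$, then
$H^n(\li(T,C))=0$.
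\end{lem}

\begin{proof}
By the open mapping theorem there is a constant $c$ such that each $n$-cocycle
$z$ has a primitive of norm at most $c\|z\|$. Choose such primitives
coordinatewise.
\end{proof}

In particular, $\li(T,-)$ preserves short exact sequences.

\subsection{Racks}

A \emph{rack} is a non-empty set $X$ with an operation $\trid$ whose left
translations $\varphi_x\colon y\mapsto x\trid y$ are automorphisms of
$(X,\trid)$. It is a \emph{quandle} if $x\trid x=x$ for all $x$. The
translations generate $\Inn(X)$, and $g\varphi_xg^{-1}=\varphi_{gx}$ for
$g\in\Inn(X)$. We call $X$ \emph{indecomposable} if $\Inn(X)$ is transitive.
The diameter of $\Inn(X)$ is taken in the word metric given by the
$\varphi_x^{\pm1}$.

The \emph{enveloping group} $G_X$ has generators $x\in X$ and relations
$xy=(x\trid y)x$. It acts on $X$ through $x\mapsto\varphi_x$. We regard
$\pi_0(X)$ as a rack all of whose translations are the identity, so that
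$X\to\pi_0(X)$ is a morphism.

\subsection{Bounded rack cohomology}

Let $E$ be a Banach $\Inn(X)$-module. Put $C^n_b(X,E)=\li(X^n,E)$ and
\begin{multline}\label{eq:d}
 \delta f(x_1,\dots,x_{n+1})=\sum_{j=1}^{n+1}(-1)^{j-1}
 \Big(f(x_1,\dots,\widehat{x_j},\dots,x_{n+1})\\
 -f(x_1,\dots,x_{j-1},x_j\trid x_{j+1},\dots,x_j\trid x_{n+1})
 \cdot\varphi_{x_j}\Big).
\end{multline}
The cohomology $H^\bullet_b(X,E)$ of this complex carries the quotient
seminorm. By Lemma~\ref{lem:exact}, short exact sequences of modules give long
exact sequences. We omit $E$ when it is the trivial module $\R$; the last term
of~\eqref{eq:d} is then zero. For a quandle, the real cochains that vanish
whenever two adjacent arguments agree form a subcomplex. Its cohomology is the
\emph{bounded quandle cohomology} $H^\bullet_{Q,b}(X)$.

As in~\cite{EG}, moving the last variable into the coefficients identifies
$C^{n+1}_b(X)$ with $C^n_b(X,\li(X))$, compatibly with $\delta$. Since
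$\delta=0$ on $C^0_b(X)$,
\begin{equation}\label{eq:shift}
 H^{n+1}_b(X)=H^n_b(X,\li(X)),\qquad n\ge0.
\end{equation}
Thus the inclusion of the constants in $\li(X)$ induces a map
\[
 \iota\colon H^n_b(X)\to H^{n+1}_b(X),\qquad
 \iota f(x_1,\dots,x_{n+1})=f(x_1,\dots,x_n).
\]

\begin{lem}\label{lem:iota}
If $X$ is a quandle, then $\iota$ is injective for all $n\ge0$.
\end{lem}

\begin{proof}
This is clear for $n=0$. For $k\ge1$ and $F\in C^{k+1}_b(X)$ put
$rF(x_1,\dots,x_k)=F(x_1,\dots,x_k,x_k)$. Then $r\iota=\id$. Because
$x\trid x=x$, formula~\eqref{eq:d} gives $r\delta=\delta r$ on $C^{k+1}_b(X)$
and $r\delta=0$ on $C^1_b(X)$. Hence $r$ sends coboundaries to coboundaries.
\end{proof}

\subsection{Bounded group cohomology}\label{subsec:groups}

Our references are~\cite{Fr,Mo}. Call a Banach $G$-module \emph{free} if it has
the form $\ell^1(T\times G)$ for a set $T$. By the open mapping theorem,
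morphisms from a free module lift along surjective morphisms. So the usual
comparison argument shows that any two exact complexes $P\to\R\to0$ with free
terms are homotopy equivalent. The $\ell^1$-completion of the bar resolution is
one of them. Therefore, for any such $P$,
\begin{equation}\label{eq:resolution}
 H^\bullet_b(G,E)=H^\bullet(\Hom_G(P,E)).
\end{equation}

If $H\le G$, then $P$ is also free over $H$. This gives Shapiro's isomorphism
$H^n_b(G,\li(G/H))\simeq H^n_b(H,\R)$. Put
$H^n_b(G;H)=H^{n-1}_b(G,\li(G/H)/\R)$. We obtain the exact sequence
\begin{equation}\label{eq:pair}
 \cdots\to H^{n-1}_b(H,\R)\to H^n_b(G;H)\to H^n_b(G,\R)\to H^n_b(H,\R)\to\cdots
\end{equation}
A bounded homomorphism to $\R$ is zero. Hence $H^1_b(-,\R)=0$ for every group,
and $H^1_b(G;H)=0$.

We also use the following standard fact, see~\cite[Chapter 4]{Fr}.

\begin{lem}\label{lem:normal}
Let $K$ be an amenable normal subgroup of $G$ and let $E$ be the dual of a
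Banach $G$-module. Then $H^\bullet_b(G,E)\simeq H^\bullet_b(G/K,E^K)$.
\end{lem}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

A function $q\colon X\times X\to\R$ is a cocycle if and only if
\[
 q(x,y\trid z)+q(y,z)=q(x\trid y,x\trid z)+q(x,z).
\]
By the presentation of $G_X$, this says that $q$ extends to a function
$f_q\colon G_X\times X\to\R$, necessarily unique, such that
\begin{equation}\label{eq:crossed}
 f_q(gh,z)=f_q(g,hz)+f_q(h,z).
\end{equation}
This observation is due to Etingof and Gra\~na~\cite{EG}. It follows that
\[
 \chi^q_o(h)=f_q(h,o),\qquad h\in G_o,
\]
is a homomorphism $G_o\to\R$. In ordinary cohomology, classes are described by
such characters of stabilizers: see Eisermann~\cite{Ei2}, and Garc\'ia Iglesias
and Vendramin~\cite{GV}, who recover the cocycle from a choice of coset
representatives. For an infinite rack such a choice gives no control on the
size of the cocycle, and we replace it by McShane's formula for Lipschitz
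extensions~\cite{Mc}.

\begin{lem}\label{lem:kernel}
Let $q$ be a bounded $2$-cocycle. Then $\|\chi^q\|\le\|q\|_\infty$. Moreover,
$\chi^q=0$ if and only if $q=\delta u$ for some $u\colon X\to\R$, not
necessarily bounded.
\end{lem}

\begin{proof}
We have $f_q(x^{-1},z)=-q(x,x^{-1}z)$ for $x\in X$. So~\eqref{eq:crossed} gives
$|f_q(g,z)|\le\|q\|_\infty|g|$, which is the first claim. If $q=\delta u$, then
$f_q(g,z)=u(z)-u(gz)$ and $\chi^q=0$. Conversely, if $\chi^q=0$, then
$u(go)=-f_q(g,o)$ is well defined by~\eqref{eq:crossed}, and
\[
 \delta u(x,go)=f_q(xg,o)-f_q(g,o)=q(x,go).\qedhere
\]
\end{proof}

\begin{pro}\label{pro:extension}
Let $\chi\in\Lambda(X)$. For $o\in O$ and $g\in G_X$ put
\[
 \Phi_o(g)=\inf_{h\in G_o}\big(\chi_o(h)+\|\chi\|\,|gh^{-1}|\big).
\]
Then the formula
\[
 q(x,go)=\Phi_o(xg)-\Phi_o(g)
\]
defines a $2$-cocycle with $\chi^q=\chi$ and $\|q\|_\infty=\|\chi\|$.
\end{pro}

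\begin{proof}
The infimum is finite, because $\chi_o(h)\ge-\|\chi\||h|$ and
$|gh^{-1}|\ge|h|-|g|$. A change of variable shows that
\[
 \Phi_o(gh)=\Phi_o(g)+\chi_o(h),\qquad h\in G_o.
\]
Hence $f(g',go)=\Phi_o(g'g)-\Phi_o(g)$ depends only on $g'$ and on the point
$go$. It satisfies~\eqref{eq:crossed}, and $f(h,o)=\chi_o(h)$ for $h\in G_o$.
Thus $q$ is a cocycle with $\chi^q=\chi$. Multiplication by $x$ changes word
length by at most one, so $\|q\|_\infty\le\|\chi\|$. The reverse inequality is
in Lemma~\ref{lem:kernel}.
\end{proof}

To compute the seminorm of every class, we need one more approximation.

\begin{lem}\label{lem:approx}
If $u\in\Lip(X)$, then the class of $\delta u$ in $H^2_b(X)$ has seminorm zero
provided that $X$ is a quandle. For an arbitrary rack and $0<s<1$, the same
holds for $u=\rho^s$, where $\rho(x)$ is the distance from $x$ to the point of
$O$ in its orbit.
\end{lem}
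```The text above is superseded. Its seminorm statements, Theorem 1.1(1) and the first claim of the last lemma, are false, because an unbounded Lipschitz function can give a class of positive seminorm. The corrected, complete paper follows.

```latex
\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\trid}{\triangleright}
\newcommand{\li}{\ell^\infty}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
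\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The bounded cohomology of a rack]{The second bounded cohomology group
of a rack and the triviality problem}

\begin{abstract}
We compute the second bounded cohomology group of every rack and every
quandle, together with its seminorm. We also determine which racks have
trivial bounded cohomology in all degrees, among those whose inner group is
amenable or has finite diameter. Applications include a mapping theorem and a
genus bound for the fundamental cocycle of a knot quandle.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}

Racks and quandles axiomatize conjugation in a group. Every knot has a
quandle~\cite{Jo}, and cocycles of quandles give invariants of knots and
knotted surfaces~\cite{CJKLS}. Over the real numbers a finite rack has no
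interesting cocycles. Indeed, Etingof and Gra\~na~\cite{EG} proved that in this
case $H^n(X,\R)$ is the space of functions on $\pi_0(X)^n$, where $\pi_0(X)$
is the set of orbits of the inner group $\Inn(X)$.

For infinite racks, K\k{e}dra~\cite{Ke} introduced a metric on each orbit and
the bounded cohomology $H^\bullet_b(X)$. He showed that unbounded orbits are
detected by the kernel of $H^2_b(X)\to H^2(X,\R)$. He also showed that the
formula of Etingof and Gra\~na holds in bounded cohomology if $\Inn(X)$ is both
amenable and of finite diameter. Since then, the second bounded cohomology
group has been proved infinite-dimensional for several families: free racks
and free products by Aoki~\cite{Ao}, most link quandles by Saraf and
Singh~\cite{SS}, and Dehn quandles of surfaces by Kapari, Saraf and
Singh~\cite{KSS}. The last paper also shows that abelian extensions of quandles
induce injections in bounded cohomology.

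\subsection{}

These results leave two problems open. The first is to compute $H^2_b(X)$. The
second is to decide for which racks the formula of Etingof and Gra\~na holds.
To be precise, we say that $X$ has \emph{trivial bounded cohomology} if the
pull-back
\begin{equation}\label{eq:trivial}
 \li(\pi_0(X)^n)\longrightarrow H^n_b(X)
\end{equation}
is bijective for every $n\ge0$. We solve the first problem for all racks. We
solve the second under either one of K\k{e}dra's two hypotheses.

\subsection{}

Let $G_X$ be the enveloping group of $X$, and let $|g|$ be the word length of
$g\in G_X$ with respect to $X\cup X^{-1}$. For $x,y$ in the same orbit put
$d(x,y)=\min\{|g|:gx=y\}$. We write $\diam X$ for the supremum of all these
numbers.

Fix a set $O\subseteq X$ of orbit representatives, and let $G_o\le G_X$ be the
stabilizer of $o\in O$. Let $\Lambda(X)$ be the space of families
$\chi=(\chi_o)_{o\in O}$ of homomorphisms $\chi_o\colon G_o\to\R$ such that
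\[
 |\chi_o(h)|\le c\,|h|\qquad\text{for all }o\in O,\ h\in G_o,
\]
for some $c\ge0$. The least such $c$ is denoted by $\|\chi\|$. Let $\Lip(X)$ be
the space of functions $u\colon X\to\R$ for which $u(y)-u(x\trid y)$ is bounded
on $X\times X$. Let $L(X)$ be its quotient by the subspace spanned by the
bounded functions and the functions that are constant on orbits.

\begin{thm}\label{thm:two}
For every rack $X$ there is an exact sequence
\begin{equation}\label{eq:two}
 0\longrightarrow L(X)\longrightarrow H^2_b(X)\longrightarrow\Lambda(X)
 \longrightarrow0,
\end{equation}
and the following hold:
\begin{enumerate}
 \item The least norm of a cocycle with image $\chi\in\Lambda(X)$ is
 $\|\chi\|$.
 \item $L(X)$ is the kernel of $H^2_b(X)\to H^2(X,\R)$.
 \item If $\diam X<\infty$, then $L(X)=0$. Otherwise
 $\dim L(X)\ge2^{\aleph_0}$.
\end{enumerate}
If $X$ is a quandle, the same holds for its bounded quandle cohomology, with
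$\Lambda(X)$ replaced by $\Lambda_Q(X)=\{\chi:\chi_o(o)=0\text{ for all }o\}$.
\end{thm}

A cocycle of least norm is written down in Proposition~\ref{pro:extension},
and the seminorm of an arbitrary class is computed in
Proposition~\ref{pro:seminorm}.

\begin{cor}\label{cor:unbounded}
Let $X$ be a quandle with $\diam X=\infty$. For every $n\ge2$, the classes of
seminorm zero in $H^n_b(X)$ form a space of dimension at least $2^{\aleph_0}$.
\end{cor}

\subsection{}

We turn to the second problem. In the amenable case the answer depends only on
the metric of $X$, and the diameter of the group plays no role.

\begin{thm}\label{thm:amenable}
Let $X$ be a rack such that $\Inn(X)$ is amenable. Then $X$ has trivial bounded
cohomology if and only if $\diam X<\infty$.
\end{thm}

Without amenability there is a further obstruction. Put $G=\Inn(X)$ and
consider the Banach $G$-module
\[
 E_X=\li(X)/\li(\pi_0(X)).
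\]
If $X$ is indecomposable and $H\le G$ is the stabilizer of a point, then
$H^{n-1}_b(G,E_X)$ is the relative bounded cohomology group of the pair
$(G,H)$ in degree $n$. We denote it by $H^n_b(G;H)$, see \eqref{eq:pair}.

\begin{thm}\label{thm:bounded}
Let $X$ be a rack such that $G=\Inn(X)$ has finite diameter.
\begin{enumerate}
 \item $X$ has trivial bounded cohomology if and only if
 $H^\bullet_b(G,E_X)=0$. If $X$ is indecomposable, this happens if and only if
 the restriction $H^n_b(G,\R)\to H^n_b(H,\R)$ is bijective for all $n$.
 \item Let $X$ be an indecomposable quandle and $n\ge2$. If $H^i_b(G;H)=0$ for
 $2\le i<n$, then $H^i_b(X)\simeq\R$ for $0\le i<n$ and
 \[
  H^n_b(X)\simeq\R\oplus H^n_b(G;H).
 \]
\end{enumerate}
\end{thm}

We shall see that amenability cannot be dropped from K\k{e}dra's theorem, and
that it is not necessary for the conclusion either.

One case of the second problem remains. For every rack, the conditions
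$\diam X<\infty$ and $H^\bullet_b(G,E_X)=0$ are necessary for triviality, by
Lemma~\ref{lem:necessary} and Remark~\ref{rem:necessary}. We do not decide
whether they suffice when $G$ is non-amenable and has infinite diameter.

\subsection{}

Section~\ref{sec:prelim} fixes notation and recalls the facts on racks and
bounded cohomology that we need. The three theorems are proved in
Sections~\ref{sec:two}, \ref{sec:amenable} and~\ref{sec:bounded}.
Section~\ref{sec:applications} treats (a) quotients by amenable normal
subgroups, (b) affine quandles, (c) some conjugacy classes, and (d) knot
quandles.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Groups are discrete and Banach spaces are real. A \emph{Banach $G$-module} is
a Banach space with an isometric right action of $G$. Morphisms and
differentials are bounded linear maps. If $S$ is a left $G$-set, then $\li(S)$
is a Banach $G$-module via $(u\cdot g)(z)=u(gz)$. We write $\li(T,E)$ for the
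space of bounded maps from a set $T$ to $E$.

\begin{lem}\label{lem:exact}
Let $C$ be a complex of Banach spaces and $T$ a set. If $H^n(C)=0$, then
$H^n(\li(T,C))=0$.
\end{lem}

\begin{proof}
By the open mapping theorem there is a constant $c$ such that each $n$-cocycle
$z$ has a primitive of norm at most $c\|z\|$. Choose such primitives
coordinatewise.
\end{proof}

In particular, $\li(T,-)$ preserves short exact sequences.

\subsection{Racks}

A \emph{rack} is a non-empty set $X$ with an operation $\trid$ whose left
translations $\varphi_x\colon y\mapsto x\trid y$ are automorphisms of
$(X,\trid)$. It is a \emph{quandle} if $x\trid x=x$ for all $x$. The
translations generate $\Inn(X)$, and $g\varphi_xg^{-1}=\varphi_{gx}$ for
$g\in\Inn(X)$. We call $X$ \emph{indecomposable} if $\Inn(X)$ is transitive.
The diameter of $\Inn(X)$ is taken in the word metric given by the
$\varphi_x^{\pm1}$.

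The \emph{enveloping group} $G_X$ has generators $x\in X$ and relations
$xy=(x\trid y)x$. It acts on $X$ through $x\mapsto\varphi_x$. We regard
$\pi_0(X)$ as a rack all of whose translations are the identity, so that
$X\to\pi_0(X)$ is a morphism.

\subsection{Bounded rack cohomology}

Let $E$ be a Banach $\Inn(X)$-module. Put $C^n_b(X,E)=\li(X^n,E)$ and
\begin{multline}\label{eq:d}
 \delta f(x_1,\dots,x_{n+1})=\sum_{j=1}^{n+1}(-1)^{j-1}
 \Big(f(x_1,\dots,\widehat{x_j},\dots,x_{n+1})\\
 -f(x_1,\dots,x_{j-1},x_j\trid x_{j+1},\dots,x_j\trid x_{n+1})
 \cdot\varphi_{x_j}\Big).
\end{multline}
The cohomology $H^\bullet_b(X,E)$ of this complex carries the quotient
seminorm. By Lemma~\ref{lem:exact}, short exact sequences of modules give long
exact sequences. We omit $E$ when it is the trivial module $\R$; the last term
of~\eqref{eq:d} is then zero. For a quandle, the real cochains that vanish
whenever two adjacent arguments agree form a subcomplex. Its cohomology is the
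\emph{bounded quandle cohomology} $H^\bullet_{Q,b}(X)$.

As in~\cite{EG}, moving the last variable into the coefficients identifies
$C^{n+1}_b(X)$ with $C^n_b(X,\li(X))$, compatibly with $\delta$. Since
$\delta=0$ on $C^0_b(X)$,
\begin{equation}\label{eq:shift}
 H^{n+1}_b(X)=H^n_b(X,\li(X)),\qquad n\ge0.
\end{equation}
Thus the inclusion of the constants in $\li(X)$ induces a map
\[
 \iota\colon H^n_b(X)\to H^{n+1}_b(X),\qquad
 \iota f(x_1,\dots,x_{n+1})=f(x_1,\dots,x_n).
\]

\begin{lem}\label{lem:iota}
If $X$ is a quandle, then $\iota$ is injective for all $n\ge0$.
\end{lem}

\begin{proof}
This is clear for $n=0$. For $k\ge1$ and $F\in C^{k+1}_b(X)$ put
$rF(x_1,\dots,x_k)=F(x_1,\dots,x_k,x_k)$. Then $r\iota=\id$. Because
$x\trid x=x$, formula~\eqref{eq:d} gives $r\delta=\delta r$ on $C^{k+1}_b(X)$
and $r\delta=0$ on $C^1_b(X)$. Hence $r$ sends coboundaries to coboundaries.
\end{proof}

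\subsection{Bounded group cohomology}

Our references are~\cite{Fr,Mo}. Call a Banach $G$-module \emph{free} if it has
the form $\ell^1(T\times G)$ for a set $T$. By the open mapping theorem,
morphisms from a free module lift along surjective morphisms. So the usual
comparison argument shows that any two exact complexes $P\to\R\to0$ with all
$P_n$ free are homotopy equivalent. The $\ell^1$-completion of the bar
resolution is one of them. Therefore, for any such $P$,
\begin{equation}\label{eq:resolution}
 H^\bullet_b(G,E)=H^\bullet(\Hom_G(P,E)).
\end{equation}

If $H\le G$, then $P$ is also free over $H$. This gives Shapiro's isomorphism
$H^n_b(G,\li(G/H))\simeq H^n_b(H,\R)$. Put
$H^n_b(G;H)=H^{n-1}_b(G,\li(G/H)/\R)$. We obtain the exact sequence
\begin{equation}\label{eq:pair}
 \cdots\to H^{n-1}_b(H,\R)\to H^n_b(G;H)\to H^n_b(G,\R)\to H^n_b(H,\R)\to\cdots
\end{equation}
A bounded homomorphism to $\R$ is zero. Hence $H^1_b(-,\R)=0$ for every group,
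and $H^1_b(G;H)=0$.

We also use the following standard fact, see~\cite[Chapter 4]{Fr}.

\begin{lem}\label{lem:normal}
Let $K$ be an amenable normal subgroup of $G$ and let $E$ be the dual of a
Banach $G$-module. Then $H^\bullet_b(G,E)\simeq H^\bullet_b(G/K,E^K)$.
\end{lem}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

A function $q\colon X\times X\to\R$ is a cocycle if and only if
\[
 q(x,y\trid z)+q(y,z)=q(x\trid y,x\trid z)+q(x,z).
\]
By the presentation of $G_X$, this says that $q$ extends to a function
$f_q\colon G_X\times X\to\R$, necessarily unique, such that
\begin{equation}\label{eq:crossed}
 f_q(gh,z)=f_q(g,hz)+f_q(h,z).
\end{equation}
This observation is due to Etingof and Gra\~na~\cite{EG}. It follows that
\[
 \chi^q_o(h)=f_q(h,o),\qquad h\in G_o,
\]
is a homomorphism $G_o\to\R$. In ordinary cohomology, classes are described by
such characters of stabilizers: see Eisermann~\cite{Ei2}, and Garc\'ia Iglesias
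and Vendramin~\cite{GV}, who recover the cocycle from a choice of coset
representatives. For an infinite rack such a choice gives no control on the
size of the cocycle. We replace it by McShane's formula for Lipschitz
extensions~\cite{Mc}.

\begin{lem}\label{lem:kernel}
Let $q$ be a bounded $2$-cocycle. Then $|f_q(g,z)|\le\|q\|_\infty|g|$, and so
$\|\chi^q\|\le\|q\|_\infty$. Moreover, $\chi^q=0$ if and only if $q=\delta u$
for some $u\colon X\to\R$, not necessarily bounded.
\end{lem}

\begin{proof}
The first claim follows from~\eqref{eq:crossed}, since
$f_q(x^{-1},z)=-q(x,x^{-1}z)$ for $x\in X$. If $q=\delta u$, then
\begin{equation}\label{eq:coboundary}
 f_q(g,z)=u(z)-u(gz),
\end{equation}
and $\chi^q=0$. Conversely, if $\chi^q=0$, then $u(go)=-f_q(g,o)$ is well
defined by~\eqref{eq:crossed}, and
$\delta u(x,go)=f_q(xg,o)-f_q(g,o)=q(x,go)$.
\end{proof}

\begin{pro}\label{pro:extension}
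Let $\chi\in\Lambda(X)$. For $o\in O$ and $g\in G_X$ put
\[
 \Phi_o(g)=\inf_{h\in G_o}\big(\chi_o(h)+\|\chi\|\,|gh^{-1}|\big).
\]
Then the formula
\[
 q(x,go)=\Phi_o(xg)-\Phi_o(g)
\]
defines a $2$-cocycle with $\chi^q=\chi$ and $\|q\|_\infty=\|\chi\|$.
\end{pro}

\begin{proof}
The infimum is finite, because $\chi_o(h)\ge-\|\chi\||h|$ and
$|gh^{-1}|\ge|h|-|g|$. A change of variable shows that
\[
 \Phi_o(gh)=\Phi_o(g)+\chi_o(h),\qquad h\in G_o.
\]
Hence $f(g',go)=\Phi_o(g'g)-\Phi_o(g)$ depends only on $g'$ and on the point
$go\in X$. It satisfies~\eqref{eq:crossed}, and $f(h,o)=\chi_o(h)$ for
$h\in G_o$. Thus $q$ is a cocycle with $\chi^q=\chi$. Multiplication by $x$
changes word length by at most one, so $\|q\|_\infty\le\|\chi\|$. The reverse
inequality is in Lemma~\ref{lem:kernel}.
\end{proof}

Let $\rho(x)$ be the distance from $x$ to the point of $O$ in its orbit. For
$0<s\le1$ we have
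\begin{equation}\label{eq:rho}
 |\rho(gz)^s-\rho(z)^s|\le|g|^s.
\end{equation}
In particular, $\rho^s\in\Lip(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:kernel}, $q\mapsto\chi^q$ induces a map
$H^2_b(X)\to\Lambda(X)$. Its kernel consists of the classes of $\delta u$ with
$u\in\Lip(X)$. Such a class is zero exactly when $u$ differs from a bounded
function by a function constant on orbits. Together with
Proposition~\ref{pro:extension}, this gives~\eqref{eq:two}, (1) and (2).

Every element of $L(X)$ is represented by a function that vanishes on $O$, and
it is zero if and only if this function is bounded. So $L(X)=0$ if
$\diam X<\infty$. If $\diam X=\infty$, then $\rho$ is unbounded, and so is every
non-trivial linear combination of the functions $\rho^s$, $0<s<1$. This proves
(3).

Finally, let $X$ be a quandle and let $x$ be the image of $o\in O$ under
$g\in G_X$. In $G_X$ we have $x\cdot g=g\cdot o$. Applying $f_q(-,o)$ to both
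sides gives $q(x,x)=q(o,o)=\chi^q_o(o)$. Thus $q$ is a quandle cocycle if and
only if $\chi^q\in\Lambda_Q(X)$. The two theories have the same $1$-cochains,
so the last assertion follows.
\end{proof}

\begin{pro}\label{pro:seminorm}
Let $q$ be a bounded $2$-cocycle and put
$a_n=\sup\{|f_q(g,z)|:|g|\le n,\ z\in X\}$. The seminorm of the class of $q$ is
$\lim_n a_n/n$.
\end{pro}

\begin{proof}
The sequence $(a_n)$ is subadditive, so the limit $\tau$ exists. It is at most
$\|q\|_\infty$. By~\eqref{eq:coboundary} it depends only on the class of $q$,
and hence it is at most the seminorm. Now let $c>\tau$. The function
\[
 u(z)=\sup_{g\in G_X}\big(f_q(g,z)-c|g|\big)
\]
is bounded. Replacing $g$ by $gx$ and by $gx^{-1}$ in this supremum, we get
\[
 u(z)\ge u(x\trid z)+q(x,z)-c,\qquad u(x\trid z)\ge u(z)-q(x,z)-c.
\]
Thus $\|q-\delta u\|_\infty\le c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
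The classes of $\delta\rho^s$, $0<s<1$, are linearly independent. They have
seminorm zero by~\eqref{eq:coboundary}, \eqref{eq:rho} and
Proposition~\ref{pro:seminorm}. The map $\iota$ does not increase seminorms,
and it is injective by Lemma~\ref{lem:iota}.
\end{proof}

\section{Proof of Theorem~\ref{thm:amenable}}\label{sec:amenable}

From now on $G=\Inn(X)$. Amenability will be used only at the end of this
section.

\begin{lem}\label{lem:necessary}
If \eqref{eq:trivial} is surjective for $n=2$, then $\diam X<\infty$.
\end{lem}

\begin{proof}
There is a bounded function $b$ such that, for $u=\rho-b$, the value
$\delta u(x,y)$ depends only on the orbits of $x$ and $y$. Then
$u(\varphi_x^ky)=u(y)-k\,\delta u(x,y)$ for all $k\in\Z$. Since $u$ is bounded
below, $\delta u=0$. So $u$ is constant on orbits. As $\rho$ vanishes on $O$,
we conclude that $\rho\le2\|b\|_\infty$.
\end{proof}

Let $p\colon X\to Y$ be a surjective morphism of racks. Then $G$ acts on $Y$,
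and we define Banach $G$-modules
\[
 E_i=\li(X\times Y^i)/\li(Y\times Y^i),\qquad i\ge0.
\]
Let $D_i^n\subseteq C^n_b(X)$ consist of the cochains that depend on their last
$\min(i,n)$ arguments only through $p$. Thus $D_0=C^\bullet_b(X)$. In degrees
at most $i$, the space $D_i$ agrees with $D_\infty=p^*C^\bullet_b(Y)$.

\begin{lem}\label{lem:filtration}
Each $D_i$ is a subcomplex, and
$D_i/D_{i+1}\simeq C_b^{\bullet-i-1}(X,E_i)$. In particular, if
$H^\bullet_b(X,E_i)=0$ for all $i$, then
$p^*\colon H^\bullet_b(Y)\to H^\bullet_b(X)$ is bijective.
\end{lem}

\begin{proof}
Let $f\in D_i^n$. If $n\le i$, then $f$ and $\delta f$ lie in $D_\infty$.
Suppose that $n>i$. The terms of~\eqref{eq:d} with $j>n-i$ depend on
$x_{n-i+1},\dots,x_{n+1}$ only through $p$, so they lie in $D_{i+1}$. The terms
with $j\le n-i$ add up to the coboundary of $f$, viewed as an element of
$C_b^{n-i-1}(X,\li(X\times Y^i))$. This proves the first assertion. Under the
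hypothesis of the second, all inclusions $D_{i+1}\to D_i$ induce isomorphisms
in cohomology. It remains to note that $H^n(D_i)=H^n_b(Y)$ for $i>n$.
\end{proof}

\begin{pro}\label{pro:criterion}
A rack $X$ has trivial bounded cohomology if and only if
$H^\bullet_b(X,E_X)=0$.
\end{pro}

\begin{proof}
Take $Y=\pi_0(X)$. The differential of $C^\bullet_b(Y)$ is zero, so triviality
means that the complex $Q=D_0/D_\infty$ is exact. Since $G$ acts trivially on
$Y$, we have $E_i=\li(Y^i,E_X)$. Hence the condition is sufficient, by
Lemmas~\ref{lem:exact} and~\ref{lem:filtration}.

Conversely, suppose that $Q$ is exact. Separating the last variable gives
$D_1/D_\infty\simeq\li(Y,Q^{\bullet-1})$, which is exact by
Lemma~\ref{lem:exact}. Hence $D_0/D_1\simeq C_b^{\bullet-1}(X,E_X)$ is exact.
\end{proof}

We now use an averaged homotopy. For finite quasigroup quandles, homotopies of
this kind were used by Przytycki and Yang~\cite{PY}.

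Fix $r\ge0$. Let $W$ be the set of formal words
$w=y_k^{\epsilon_k}\cdots y_1^{\epsilon_1}$ with $0\le k\le r$, $y_j\in X$ and
$\epsilon_j=\pm1$. The group $G$ acts on $W$ letter by letter. On the $G$-set
$S=W\times X$ we have the equivariant maps
\[
 s,t\colon S\to X,\qquad s(w,z)=z,\quad
 t(w,z)=\varphi_{y_k}^{\epsilon_k}\cdots\varphi_{y_1}^{\epsilon_1}z.
\]

\begin{lem}\label{lem:homotopy}
The maps $s^*,t^*\colon H^n_b(X,\li(X))\to H^n_b(X,\li(S))$ are equal.
\end{lem}

\begin{proof}
Consider first $s_0,t_0\colon X\times X\to X$, given by $s_0(y,z)=z$ and
$t_0(y,z)=y\trid z$. Let $f\in C^n_b(X,\li(X))$ be a cocycle. Let $f'$ be the
same function, viewed in $C_b^{n-1}(X,\li(X\times X))$; put $f'=0$ if $n=0$.
Separating the last term of~\eqref{eq:d}, the equation $\delta f=0$ reads
\[
 \delta f'+(-1)^n(s_0^*f-t_0^*f)=0.
\]
So $s_0^*=t_0^*$ in cohomology.

The $G$-set $S$ is a finite disjoint union of $G$-sets $X^k\times X$, one for
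each sequence of signs. On each of them consider the equivariant maps
$z_j=\varphi_{y_j}^{\epsilon_j}\cdots\varphi_{y_1}^{\epsilon_1}z$, so that
$z_0=s$ and $z_k=t$. If $\epsilon_j=1$, then $z_{j-1}$ and $z_j$ are the
composites of $(y_j,z_{j-1})$ with $s_0$ and $t_0$. If $\epsilon_j=-1$, they are
the composites of $(y_j,z_j)$ with $t_0$ and $s_0$. In both cases
$z_{j-1}^*=z_j^*$ in cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Necessity is Lemma~\ref{lem:necessary}. Assume that $r=\diam X<\infty$, and let
$R\subseteq X\times X$ be the set of pairs of points in a common orbit. The map
$(s,t)\colon S\to R$ is surjective. Choose a section $\sigma$ of it, not
necessarily equivariant. Let $m$ be a left invariant mean on $G$, and write
$o(z)$ for the point of $O$ in the orbit of $z$. Define
\begin{align*}
 \mu&\colon\li(S)\to\li(R), & \mu F(a)&=m\big(g\mapsto F(g\,\sigma(g^{-1}a))\big),\\
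 \nu&\colon\li(R)\to\li(X), & \nu F(z)&=m\big(g\mapsto F(z,g\,o(z))\big).
\end{align*}
Both maps are equivariant, by the invariance of $m$. Moreover
$\mu\circ(s,t)^*=\id$. It follows that $\nu\mu s^*=\id$ and $\nu\mu t^*=e$,
where
\[
 eu(z)=m\big(g\mapsto u(g\,o(z))\big)
\]
is an equivariant projection of $\li(X)$ onto $\li(\pi_0(X))$. By
Lemma~\ref{lem:homotopy}, $e$ induces the identity on $H^\bullet_b(X,\li(X))$.
Hence $H^\bullet_b(X,\ker e)=0$. Since $\ker e\simeq E_X$, the theorem follows
from Proposition~\ref{pro:criterion}.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

We use an $\ell^1$-version of the differential graded algebra of a rack, which
goes back to Clauwens~\cite{Cl} and to Farinati and Garc\'ia
Galofre~\cite{FG}. Let $A_n=\ell^1(X^n\times G)$, with basis vectors
$[x_1|\cdots|x_n]g$ and product
\[
 [x_1|\cdots|x_n]g\cdot[y_1|\cdots|y_k]h=[x_1|\cdots|x_n|gy_1|\cdots|gy_k]gh.
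\]
Then $\|ab\|\le\|a\|\|b\|$. Since $g\varphi_xg^{-1}=\varphi_{gx}$, there is a
graded derivation $\partial$, bounded in each degree, such that $\partial g=0$
and $\partial[x]=1-\varphi_x$. Its square is a derivation that vanishes on
generators, so $\partial^2=0$. Each $A_n$ is a free Banach $G$-module, and the
Leibniz rule shows that
\begin{equation}\label{eq:A}
 \Hom_G(A,E)=C^\bullet_b(X,E),
\end{equation}
with the differential~\eqref{eq:d}.

\begin{lem}\label{lem:degreezero}
If $G$ has finite diameter, then $A_1\to A_0\to\R\to0$ is exact, where
$A_0\to\R$ is the sum of the coefficients.
\end{lem}

\begin{proof}
We have $\partial([x]g)=g-\varphi_xg$. Summing along a shortest path in the
Cayley graph gives $a_g\in A_1$ with $\partial a_g=g-1$ and
$\|a_g\|\le\diam G$. If $\sum c_gg\in A_0$ has coefficient sum zero, it is the
boundary of the convergent series $\sum c_ga_g$.
\end{proof}

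The next result says that rack cohomology and group cohomology first become
non-zero in the same degree, and that they agree there.

\begin{pro}\label{pro:first}
Assume that $G$ has finite diameter. Let $E$ be a Banach $G$-module and
$n\ge0$. Then $H^i_b(X,E)=0$ for all $i<n$ if and only if $H^i_b(G,E)=0$ for all
$i<n$. In this case $H^n_b(G,E)\simeq H^n_b(X,E)$.
\end{pro}

\begin{proof}
We enlarge $A$ to a resolution of $\R$ by the usual process of killing cycles.
Put $P^{(1)}=A$. Suppose that the right differential graded $A$-module
$P^{(k-1)}$ has been built, where $k\ge2$. Let $T_k$ be a set indexing all its
cycles $z_t$ of degree $k-1$ and norm at most one. Define
\[
 P^{(k)}_j=P^{(k-1)}_j\oplus\ell^1(T_k\times X^{j-k}\times G),
\]
where the second summand is zero for $j<k$. Its basis vectors are written $ta$,
with $t\in T_k$ and $a$ a basis vector of $A_{j-k}$. We put
\[
 (ta)b=t(ab),\qquad \partial(ta)=z_ta+(-1)^kt\,\partial a.
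\]
The differential is bounded in each degree, because $\|z_ta\|\le\|a\|$.

Let $P=\bigcup_kP^{(k)}$. Only finitely many summands occur in each degree, so
each $P_j$ is a free Banach $G$-module. By construction $P$ is exact in positive
degrees. In degrees $0$ and $1$ it agrees with $A$, so $P\to\R\to0$ is exact by
Lemma~\ref{lem:degreezero}. By~\eqref{eq:resolution}, the complex
$\Hom_G(P,E)$ computes $H^\bullet_b(G,E)$.

Let $F_k$ be its subcomplex of maps that vanish on $P^{(k-1)}$. Then $F_k$ is
zero in degrees below $k$. By~\eqref{eq:A} there is an exact sequence
\[
 0\to F_2\to\Hom_G(P,E)\to C^\bullet_b(X,E)\to0,
\]
and, up to the sign of the differential,
\[
 F_k/F_{k+1}\simeq\li\big(T_k,C_b^{\bullet-k}(X,E)\big),\qquad k\ge2.
\]

Suppose that $H^i_b(X,E)=0$ for all $i<n$. By Lemma~\ref{lem:exact},
$F_k/F_{k+1}$ has no cohomology in degrees below $n+k$. Hence $H^j(F_2)=0$ for
$j\le n+1$. It follows that $H^j_b(G,E)\to H^j_b(X,E)$ is bijective for
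$j\le n$. This proves one implication and the last assertion. The other
implication follows from the last assertion by induction on $n$.
\end{proof}

\begin{rem}\label{rem:necessary}
If $G$ has infinite diameter, start instead with $P^{(0)}=A$, and let $T_1$
index the unit ball of the kernel of $A_0\to\R$. The same filtration shows that
$H^\bullet_b(X,E)=0$ implies $H^\bullet_b(G,E)=0$. Thus, by
Proposition~\ref{pro:criterion}, every rack with trivial bounded cohomology
satisfies $H^\bullet_b(G,E_X)=0$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Part (1) follows from Propositions~\ref{pro:criterion} and~\ref{pro:first}, and
from~\eqref{eq:pair}.

For (2), use the sequence $0\to\R\to\li(X)\to E_X\to0$. By~\eqref{eq:shift} and
Lemma~\ref{lem:iota}, its long exact sequence breaks into the pieces
\[
 0\to H^j_b(X)\xrightarrow{\ \iota\ }H^{j+1}_b(X)\to H^j_b(X,E_X)\to0,
 \qquad j\ge0.
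\]
Since $H^1_b(G;H)=0$, the hypothesis says that $H^j_b(G,E_X)=0$ for $j<n-1$. By
Proposition~\ref{pro:first}, the third term is zero for $j<n-1$, and it is
$H^n_b(G;H)$ for $j=n-1$. As $H^0_b(X)=\R$, the claim follows.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A mapping theorem}

Let $K$ be a normal subgroup of $G$. For $k\in K$, the translations
$\varphi_{kx}$ and $\varphi_x$ agree modulo $K$. So the set $X/K$ of $K$-orbits
is a quotient rack of $X$. The following is an analogue of Gromov's mapping
theorem; compare the injectivity result of~\cite{KSS} for abelian extensions.

\begin{thm}\label{thm:mapping}
Assume that $\Inn(X)$ has finite diameter and that $K$ is amenable. Then
$H^n_b(X/K)\to H^n_b(X)$ is bijective for all $n$.
\end{thm}

\begin{proof}
Let $Y=X/K$ and consider the modules $E_i$ of Section~\ref{sec:amenable}. Each
$E_i$ is the dual of the kernel of
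$\ell^1(X\times Y^i)\to\ell^1(Y^{i+1})$. Suppose that
$u\in\li(X\times Y^i)$ represents an element of $E_i^K$. Then
$k\mapsto u\cdot k-u$ is a bounded homomorphism $K\to\li(Y^{i+1})$, hence zero.
So $u\in\li(Y^{i+1})$, and $E_i^K=0$. By Lemma~\ref{lem:normal} and
Proposition~\ref{pro:first}, $H^\bullet_b(X,E_i)=0$. Now apply
Lemma~\ref{lem:filtration}.
\end{proof}

\subsection{Affine quandles}

Let $V$ be an abelian group and $\gamma$ an automorphism of $V$. The associated
affine quandle is $V$ with the operation $x\trid y=y+(1-\gamma)(x-y)$.

\begin{pro}
Every affine quandle has trivial bounded cohomology. So does the quandle of
transpositions of any set with at least two elements.
\end{pro}

\begin{proof}
In the first case the inner group is metabelian. The orbits are the cosets of
$(1-\gamma)V$, and they have diameter at most one. In the second case the inner
group is locally finite and the diameter is at most two. Apply
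Theorem~\ref{thm:amenable}.
\end{proof}

If $\gamma$ has infinite order, or if the set is infinite, then the inner group
has infinite diameter.

\subsection{Conjugacy classes}

We give three indecomposable quandles whose inner groups have finite diameter
and are not amenable.

\begin{exa}
Let $X$ be the class of half-turns in $G=\PSL_2(\R)$. Every element of $G$ is a
product of two hyperbolic elements, hence of four half-turns. The stabilizer
$H$ is abelian. By Theorem~\ref{thm:bounded} and~\eqref{eq:pair},
\[
 H^2_b(X)\simeq\R\oplus H^2_b(G,\R).
\]
The second summand contains the Euler class, which is non-zero. So the bounded
cohomology of $X$ is not trivial.
\end{exa}

\begin{exa}
Let $X$ be the class of the elementary matrix $e_{14}$ in $\SL_4(\Z)$, so that
$G=\PSL_4(\Z)$. Every power $e_{ij}^k=[e_{il},e_{lj}^k]$ has length at most two.
Hence $G$ has finite diameter, by bounded generation~\cite{CK}. We have
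$H^2_b(G,\R)=0$ by~\cite{BM}. The stabilizer $H$ maps onto $\PSL_2(\Z)$ with
virtually nilpotent kernel. So $H^2_b(H,\R)$ is infinite-dimensional, by
Lemma~\ref{lem:normal} and~\cite{EF}. Theorem~\ref{thm:bounded}
and~\eqref{eq:pair} give
\[
 H^2_b(X)\simeq\R,\qquad \dim H^3_b(X)=\infty.
\]
Thus, without amenability, triviality cannot be tested in degree two.
\end{exa}

\begin{exa}
Let $\Gamma$ be the group of compactly supported homeomorphisms of $\R$. It is
non-amenable, its center is trivial, and each of its elements is a commutator.
Moreover $H^n_b(\Gamma,\R)=0$ for $n\ge1$, by~\cite{MM}. Let $X$ be the class
of the flip $\tau$ in $G=\Gamma\wr\Z_2$. Each $(g,g^{-1})$ is a product of two
elements of $X$, and
\[
 (g,g^{-1})(h,h^{-1})((hg)^{-1},hg)=(ghg^{-1}h^{-1},1).
\]
So $\Inn(X)=G$ has finite diameter. The stabilizer of $\tau$ is
$H\simeq\Gamma\times\Z_2$. The vanishing of real bounded cohomology in all
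positive degrees is preserved by group extensions~\cite{MR}, so it holds for $G$
and $H$. Therefore $X$ has trivial bounded cohomology.
\end{exa}

\subsection{Knot quandles}

Let $X$ be the quandle of a non-trivial knot. Then $X$ is indecomposable, $G_X$
is the knot group, and the elements of $X$ map to meridians. The stabilizer of
a point $o$ is free abelian on the meridian $m=o$ and the longitude $l$, see
\cite{Jo}. Eisermann~\cite{Ei1} proved that the second quandle homology group of
$X$ is infinite cyclic. We call a real quandle $2$-cocycle $q$
\emph{fundamental} if $\chi^q_o(l)=1$. Such a cocycle generates the second real
quandle cohomology group.

\begin{thm}
Every non-trivial knot has a bounded fundamental cocycle. If the knot has genus
$g$ and crossing number $c$, then the least norm $\beta$ of a fundamental
cocycle satisfies
\[
 \frac1c\le\beta\le\frac1{2g-1}.
\]
\end{thm}

\begin{proof}
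Let $\chi(l^nm^k)=n$. By Theorem~\ref{thm:two} it is enough to estimate
$\|\chi\|$. Reading along a minimal diagram writes some $lm^k$ as a product of
$c$ Wirtinger generators or their inverses. Hence $\|\chi\|\ge1/c$.

Let $\phi$ be a homogeneous quasimorphism on $G_X$ with defect $D(\phi)>0$.
Subtracting a homomorphism, which changes neither $\phi(l)$ nor $D(\phi)$, we
may assume that $\phi(m)=0$. Then $\phi$ vanishes on $X\cup X^{-1}$. It is also
additive on commuting elements, so
\[
 |n\,\phi(l)|=|\phi(l^nm^k)|\le D(\phi)\,|l^nm^k|.
\]
By Bavard duality, $\sup_\phi|\phi(l)|/D(\phi)$ is twice the stable commutator
length $\scl(l)$. By a theorem of Gabai, $\scl(l)=g-\frac12$. See
\cite[Chapters 2 and 4]{Ca} for both facts. Therefore
$|l^nm^k|\ge(2g-1)|n|$, that is, $\|\chi\|\le1/(2g-1)$.
\end{proof}

\end{document}
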